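\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,esint}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cl}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^{n}}
\newcommand{\scal}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Curvature estimates for expanding solitons]{Curvature estimates for expanding solitons under Ricci or scalar curvature decay}
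\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We estimate the curvature of complete non-compact gradient expanding Ricci solitons under weak assumptions at infinity. If the Ricci curvature is below a dimensional constant outside a compact set, we prove that the curvature tensor is bounded and obeys an estimate covering every rate of Ricci decay. In particular $|{\Ric}|=O(r^{-a})$ implies $|{\Rm}|=O(r^{-a})$ for $0<a<2$, while the case $a=2$ is a theorem of Chan--Hsiao. If only the scalar curvature decays, we prove a dichotomy. For $\scal=O(r^{-2})$ it says that either $|{\Rm}|=O(r^{-1})$ or the curvature grows at least quadratically, and the second case does not occur in dimension four. Both exponents are optimal. The rate $r^{-1}$ is attained in every dimension $n\geq4$, and in every dimension $n\geq12$ we construct an expander with $\scal=O(r^{-2})$, bounded Ricci curvature and quadratic curvature growth.
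\end{abstract}

\maketitle

\section{Introduction}
Expanding Ricci solitons describe how the Ricci flow smooths out a cone, and their curvature at infinity reflects the regularity of that cone. It is therefore useful to know how far the curvature tensor is controlled at infinity by its traces.

In this paper an \textit{expander} $(\M,g,f)$ is a connected, complete, non-compact Riemannian manifold with a smooth function $f$ satisfying
\be
\Ric+\Hess f=-\tfrac12 g.
\ee
We write $\scal$ for the scalar curvature, $r$ for the distance to a fixed point, and $B_t=\{r\leq t\}$. The symbols $C_n,c_n$ denote positive constants depending only on $n$.
\vskip0.2cm

For shrinking solitons, Munteanu--Wang showed that $|{\Ric}|\to0$ forces quadratic curvature decay \cite{MW17}, and that in dimension four a scalar curvature bound gives a bound on $\Rm$ \cite{MW15}. For expanders, quadratic curvature decay yields a conical structure at infinity \cite{CD15}, but such decay is harder to obtain. Cao--Liu \cite{CL22} proved it in dimension four when $\Ric\geq0$ and $\scal=O(r^{-2})$. In all dimensions, Cao--Liu--Xie \cite{CLX23} showed that $\Ric\geq0$ and $\scal=O(r^{-a})$, where $0<a\leq2$, imply $|{\Rm}|=O(r^{-a'})$ for every $a'<a$. Recently Chan--Hsiao \cite[Theorem 1]{CH25} proved, with no sign condition, that
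\be\label{eq-CH}
|{\Ric}|=O(r^{-2})\quad\Longrightarrow\quad
|{\Rm}|=\begin{cases}O(r^{-2})&\text{if }n=4,\\ O(r^{-2}\log r)&\text{if }n\geq5.\end{cases}
\ee
They use the quadratic decay to obtain integral estimates and a lower volume bound for unit balls, and then apply Moser iteration.
\vskip0.2cm

Our first result replaces quadratic decay by smallness at infinity and treats all decay rates at once. Put
\[
\omega(t):=\sup_{r\geq t}|{\Ric}|,\qquad \varsigma(t):=\sup_{r\geq t}|\scal|.
\]

\begin{thm}\label{thm-Ric}
There is $\varepsilon_n>0$ with the following property. If an expander $(\M,g,f)$ satisfies $\limsup_{r\to\infty}|{\Ric}|\leq\varepsilon_n$, then $\Rm$ is bounded, and there is a constant $A$ such that
\be\label{eq-main1}
r(x)^2|{\Rm}|(x)\leq A+C_n\int_0^{r(x)}t\,\omega(t)\,dt\qquad\text{for all }x\in\M.
\ee
If $n=4$, then also $|{\Rm}|(x)\leq C_n\,\omega(r(x)/2)$ for $r(x)\gg1$.
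\end{thm}

\begin{cl}\label{cl-Ric}
Let $(\M,g,f)$ be an expander.
\begin{enumerate}
\item If $|{\Ric}|\to0$ at infinity, then $|{\Rm}|\to0$ at infinity.
\item If $\limsup r^a|{\Ric}|=\eta<\infty$ with $0<a<2$, then $\limsup r^a|{\Rm}|\leq \frac{C_n\eta}{2-a}$.
\item If $\limsup r^2|{\Ric}|=\eta<\infty$, then $\limsup \frac{r^2|{\Rm}|}{\log r}\leq C_n\eta$.
\item If $\int_0^\infty t\,\omega(t)\,dt<\infty$, then $|{\Rm}|=O(r^{-2})$.
\end{enumerate}
\end{cl}

Thus Theorem \ref{thm-Ric} contains (\ref{eq-CH}), with a constant that depends only on $n$ and $\eta$. Part (1) is the expanding counterpart of \cite{MW17}. In part (2) the curvature decays at the same rate as the Ricci tensor, which is the best that can be hoped for (compare \cite[Remark 1.2]{CLX23}). We do not address whether the logarithm is needed at the borderline $a=2$.
\vskip0.2cm

The natural next step is to drop all assumptions on the Ricci tensor and keep only the decay of the scalar curvature. Chan \cite{C23} showed that $\scal\to0$ implies $|{\Rm}|\to0$ in dimension three, and in dimension four if and only if $f$ is proper. Cao--Liu \cite{CL22} obtained $|{\Rm}|\leq C_\alpha\scal^\alpha$ for all $\alpha\in(0,\frac12)$ in dimension four, when $f$ is proper and $\scal$ is positive and bounded. We prove the following in every dimension.

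\begin{thm}\label{thm-scal}
Let $(\M,g,f)$ be an expander with $\scal\to0$ at infinity. Then $f$ is proper, and exactly one of the following holds.
\begin{enumerate}
\item[(I)] $|{\Rm}|\to0$ at infinity, and there is a constant $A$ such that
\[
r(x)^2|{\Rm}|(x)\leq A+C_n\int_0^{r(x)}t\,\varsigma(t)^{1/2}\,dt\qquad\text{for all }x\in\M.
\]
\item[(II)] $\varsigma(t/2)\sup_{B_t}|{\Rm}|\geq c_n$ for all sufficiently large $t$.
\end{enumerate}
If $n\leq4$, then (I) holds.
\end{thm}

\begin{cl}\label{cl-scal}
Let $(\M,g,f)$ be an expander with $\limsup r^2|\scal|=\eta<\infty$. If $n\leq4$, or if $\liminf_{t\to\infty}t^{-2}\sup_{B_t}|{\Rm}|=0$, then
\[
\limsup_{r\to\infty}r|{\Rm}|\leq C_n\sqrt\eta .
\]
\end{cl}

\begin{cl}\label{cl-cone}
Let $(\M,g,f)$ be an expander with $\scal=O(r^{-a})$ for some $a>0$. Suppose that (I) holds, as it does when $n\leq4$. Then there are a closed manifold $\Sigma$ with a continuous metric $g_\infty$, and a diffeomorphism $\Phi$ from $(\rho_0,\infty)\times\Sigma$ onto the complement of a compact set, such that $|\Phi^*g-(d\rho^2+\rho^2g_\infty)|\to0$ as $\rho\to\infty$.
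\end{cl}

One would like (II) never to occur, and the rate $r^{-1}$ to be improvable. Both statements are false.

\begin{thm}\label{thm-ex}
\begin{enumerate}
\item[(a)] For every $n\geq4$ there is an expander on $\R^n$ with $\scal=O(r^{-2})$ and $0<\limsup_{r\to\infty}r|{\Rm}|<\infty$.
\item[(b)] For every $n\geq12$ there is an expander on $\R^{n-2}\times S^2$ with $\scal=O(r^{-2})$, with bounded Ricci curvature, and with
\[
C^{-1}t^2\leq\sup_{B_t}|{\Rm}|\leq Ct^2\qquad\text{for }t\gg1.
\]
\end{enumerate}
\end{thm}

Hence both the conclusion and the growth hypothesis of Corollary \ref{cl-scal} are sharp. Part (b) also shows that smallness in Theorem \ref{thm-Ric} cannot be replaced by boundedness, even if $\scal$ decays quadratically.

\begin{rmk}
We do not know whether (II) can occur for $5\leq n\leq11$. Our construction needs a strictly stable Ricci flat metric of B\"ohm \cite{B99}, and B\"ohm's doubly warped metrics in dimensions $5$ to $9$ are unstable \cite{AK25}.
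\end{rmk}

The proofs of Theorems \ref{thm-Ric} and \ref{thm-scal} use no lower volume bound. Following Chan--Hsiao, we differentiate $|{\Rm}|$ along the gradient flow of $f$. The error term is controlled by Bernstein--Shi estimates (see \cite{S89} and \cite[Lemma 2.8]{D17}) and by a version of the estimate $|{\Ric}|^2\lesssim\sup|\scal|\sup|{\Rm}|$ of Wang and Chen--Wang \cite{W12,CW13}. The curvature bound that these estimates require comes from a doubling argument, modelled on the backward pseudolocality theorem of Bamler--Zhang \cite{BZ17}.

For Theorem \ref{thm-ex}(b) we glue in B\"ohm's metric along a linear subspace, at a scale comparable to $1/r$. The idea of inserting a stable static solution far below the parabolic scale appears in the work of Angenent--Daskalopoulos--Sesum on mean curvature flow \cite{ADS21} and of Stolarski on Ricci flow \cite{St19}. Closed Ricci flows that become singular with bounded scalar curvature are constructed in high dimensions in \cite{O26}. We use no result from these papers. Solving for an expander in DeTurck gauge and proving afterwards that it is gradient is a known strategy \cite{D16,BC23}.
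\vskip0.2cm

Section \ref{sec-pre} collects soliton identities and proves that $f$ is proper. Section \ref{sec-local} contains the local estimate. Theorems \ref{thm-Ric} and \ref{thm-scal} and their corollaries are proved in Section \ref{sec-main}, and Theorem \ref{thm-ex} in Section \ref{sec-ex}.

\section{Preliminaries}\label{sec-pre}
Let $F:=-f+\mathrm{const}$ and $\Delta_f:=\Delta+\nabla_{\nabla F}$.

\begin{lm}\label{lm-id}
On an expander the constant can be chosen so that
\begin{gather}
\Hess F=\Ric+\tfrac12g,\qquad |\nabla F|^2=F-\scal-\tfrac n2\leq F,\qquad \Delta_fF=F,\label{eq-F}\\
\Delta_f\scal=-\scal-2|{\Ric}|^2.\label{eq-R}
\end{gather}
For $T=\Rm$ or $T=\Ric$ and $j\geq0$,
\be\label{eq-T}
\Delta_f\nabla^jT=-\Big(1+\frac j2\Big)\nabla^jT+\sum_{i=0}^j\nabla^i\Rm*\nabla^{j-i}T .
\ee
Moreover,
\be\label{eq-transport}
|\nabla_{\nabla F}\Rm+\Rm|\leq C_n\big(|\nabla^2\Ric|+|{\Ric}||{\Rm}|\big).
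\ee
If $n\leq4$, then wherever $\nabla F\neq0$,
\be\label{eq-4d}
|{\Rm}|\leq C_n\Big(|{\Ric}|+\frac{|\nabla\Ric|}{|\nabla F|}\Big).
\ee
\end{lm}

These facts are standard. For (\ref{eq-F}) and (\ref{eq-R}) see \cite{H95,C23}; the inequality in (\ref{eq-F}) is the bound $\scal\geq-n/2$ of \cite{PRS11,Z11}. Formulas (\ref{eq-T}) and (\ref{eq-transport}) are the Ricci flow equations for $\nabla^jT$ and the equation $\partial_t\Rm=\nabla^2\Ric*1+\Ric*\Rm$, evaluated on the self-similar flow. For (\ref{eq-4d}) see \cite{MW15} and \cite[Proposition 3.1]{CL22}.

\begin{prop}\label{prop-proper}
Suppose that $\limsup_{r\to\infty}|{\Ric}|<\frac14$, or that $\scal\to0$ at infinity. Then $F$ is proper and $2\sqrt F=r+O(1)$.
\end{prop}

\begin{proof}
In both cases $\scal$ is bounded. Once $F$ is known to be proper, $\rho=2\sqrt F$ satisfies $1-C\rho^{-2}\leq|\nabla\rho|\leq1$ outside a compact set. Integration along minimizing geodesics and along gradient lines then gives $\rho=r+O(1)$. In the first case properness is clear, since $\Hess F\geq g/4$ outside a compact set.

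Suppose that $\scal\to0$, and let $c\geq\sup\scal+\frac n2+1$. Since $|\nabla F|\geq1$ on $\{F\geq c\}$, the flow of $-\nabla F/|\nabla F|^2$ retracts $\M$ onto $\{F\leq c\}$. So this set is connected. If it is unbounded, then for any fixed $L>2$ it contains points $p_i\to\infty$ and $q_i$ with $d(p_i,q_i)=L$. As $\sqrt F$ is $\frac12$-Lipschitz, $F$ and $|\nabla F|$ are bounded on $B(p_i,20L)$ uniformly in $i$.

Let $d\mu=e^Fd\mathrm{vol}$, $\epsilon_i=\sup_{B(p_i,6L)}|\scal|$ and $v=\epsilon_i-\scal$. On $B(p_i,6L)$ we have $0\leq v\leq2\epsilon_i$ and $\Delta_fv\geq2|{\Ric}|^2-\epsilon_i$. Let $\phi$ be a $1$-Lipschitz cut-off function supported in this ball and equal to $1$ on $B(p_i,5L)$. Testing the inequality with $\phi^2v$ gives $\int\phi^2|\nabla v|^2d\mu\leq C\epsilon_i^2\mu(B(p_i,6L))$. Testing it with $\phi^2$ then gives
\be\label{eq-L2}
\int_{B(p_i,5L)}|{\Ric}|^2d\mu\leq C\epsilon_i\,\mu(B(p_i,6L)).
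\ee

Because $\Ric+\Hess f=-g/2$ and $|\nabla f|$ is uniformly bounded on these balls, \cite[Theorem 1.1]{WW09} compares the polar volume element of $\mu$ with a model element that is independent of $i$. This gives relative volume comparison. It also gives the segment inequality \cite[Theorem 2.11]{CC96}, whose proof uses only such a comparison. Hence
\[
\fint_{B(p_i,1)\times B(q_i,1)}\Big(\int_{\gamma_{xy}}|{\Ric}|\Big)d\mu(x)d\mu(y)\leq C\fint_{B(p_i,5L)}|{\Ric}|\,d\mu\longrightarrow0
\]
by (\ref{eq-L2}), where $\gamma_{xy}$ is a minimizing geodesic from $x$ to $y$. We can therefore choose such geodesics with $\int|{\Ric}|\to0$. They have length at least $L-2$, and $F\leq(\sqrt c+\frac12)^2$ at their ends. Along them $F''=\frac12+\Ric(\gamma',\gamma')$, so at the midpoint
\[
F\leq\big(\sqrt c+\tfrac12\big)^2-\tfrac1{16}(L-2)^2+o(1).
\]
For large $L$ this contradicts $F\geq0$.
\end{proof}

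\section{The local estimate near a level set}\label{sec-local}

\begin{prop}\label{prop-local}
Let $(\M,g,f)$ be an expander with $F$ proper, let $K\geq1$ and $s\geq1$, and put $\mathcal A=\{|\log F-s|\leq\frac12K^{-1/2}\}$. If $|{\Rm}|\leq4K$ on $\mathcal A$, then on $\{\log F=s\}$, for $j=0,1,2$,
\[
|\nabla^j\Ric|\leq C_nK^{j/2}\min\Big\{\sup_{\mathcal A}|{\Ric}|,\ \big(K\sup_{\mathcal A}|\scal|\big)^{1/2}\Big\}.
\]
\end{prop}

\begin{proof}
All constants in this proof are dimensional. By (\ref{eq-F}), $|\nabla\log F|\leq1$ and $|\Delta_f\log F|\leq1$ on $\mathcal A$. Let $\mathcal A_i=\{|\log F-s|\leq2^{-i-1}K^{-1/2}\}$ for $0\leq i\leq5$. These sets are compact. For $i\leq4$ there is a function $0\leq\phi\leq1$ of $\log F$, supported in the interior of $\mathcal A_i$ and equal to $1$ on $\mathcal A_{i+1}$, with $|\nabla\phi|^2+|\Delta_f\phi|\leq CK$.

Suppose that a tensor $T$, a function $w$ and a number $m\geq0$ satisfy, on $\mathcal A_i$,
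\begin{gather*}
\Delta_f|T|^2\geq2|\nabla T|^2-CK(|T|^2+m^2),\\
\Delta_fw\geq K|T|^2-CKm^2,\qquad |w|\leq Cm^2.
\end{gather*}
Then $\Delta_f(\phi^2|T|^2)\geq-CK(|T|^2+m^2)$. For a large constant $C'$ this gives
\[
\Delta_f(\phi^2|T|^2+C'w)\geq K|T|^2-CKm^2 .
\]
At a maximum point of $\phi^2|T|^2+C'w$ on $\mathcal A_i$, either $\phi=0$ or $|T|^2\leq Cm^2$. Hence $|T|\leq Cm$ on $\mathcal A_{i+1}$.

We apply this five times, checking the hypotheses by (\ref{eq-R}) and (\ref{eq-T}). First take $T=K^{-1-j/2}\nabla^j\Rm$, $w=K^{-1-j}|\nabla^{j-1}\Rm|^2$ and $m=1$, for $j=1$ and then $j=2$. This gives $|\nabla^j\Rm|\leq CK^{1+j/2}$ on $\mathcal A_2$. Next take $T=\Ric$, $w=-K\scal$ and $m^2=K\sup_{\mathcal A}|\scal|$. It follows that $|{\Ric}|\leq Cm_0$ on $\mathcal A_3$, where $m_0$ is the minimum in the statement. Finally take $T=K^{-j/2}\nabla^j\Ric$, $w=K^{1-j}|\nabla^{j-1}\Ric|^2$ and $m=m_0$, for $j=1$ and then $j=2$.
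\end{proof}

\section{Main Theorems - curvature estimates}\label{sec-main}
In this section the expander satisfies the hypothesis of Theorem \ref{thm-Ric} or of Theorem \ref{thm-scal}, with $\varepsilon_n<\frac14$ small. By Proposition \ref{prop-proper}, $F$ is proper, and $F/2\leq|\nabla F|^2\leq F$ outside a compact set. Define
\begin{gather*}
Q(s):=\max\Big\{1,\max_{F\leq e^s}|{\Rm}|\Big\},\\
\Theta(s,K):=\min\Big\{\sup_{F\geq e^{s-1}}|{\Ric}|,\ \big(K\sup_{F\geq e^{s-1}}|\scal|\big)^{1/2}\Big\}.
\end{gather*}
The function $Q$ is non-decreasing, and it is locally Lipschitz for large $s$. Under either hypothesis, for all large $s$,
\be\label{eq-Theta}
\Theta(s,K)\leq2\varepsilon_nK^{1/2}\qquad\text{for every }K\geq1 .
\ee
Suppose that $|{\Rm}|\leq4K$ on $\{|\log F-s|\leq\frac12K^{-1/2}\}$. Then (\ref{eq-transport}) and Proposition \ref{prop-local} give
\be\label{eq-ode}
\nabla_{\nabla F}|{\Rm}|\leq-|{\Rm}|+C_nK\,\Theta(s,K)
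\ee
at the points of $\{\log F=s\}$ where $\Rm\neq0$.

\begin{lm}\label{lm-double}
For all large $s$ we have $Q(s+Q(s)^{-1/2})\leq2Q(s)$. If moreover $Q'(s)$ exists and is positive, then $\Theta(s,Q(s))\geq c_n$, with $c_n$ independent of $\varepsilon_n$.
\end{lm}

\begin{proof}
If $Q'(s)>0$, then $Q(s)=|{\Rm}|(x)$ for some $x$ with $\log F(x)=s$. We compare $Q$ with $|{\Rm}|$ along the backward gradient line from $x$. By (\ref{eq-ode}),
\be\label{eq-Qprime}
0<Q'(s)\leq\frac{F}{|\nabla F|^2}(x)\,\big(-Q(s)+C_nK\,\Theta(s,K)\big)
\ee
for every $K\geq1$ with $Q(s+\frac12K^{-1/2})\leq4K$.

Call $s$ \textit{bad} if $Q(s+Q(s)^{-1/2})>2Q(s)$. Suppose that a large $s$ is bad. Put $K=Q(s)$ and choose $s_1\in(s,s+K^{-1/2})$ with $Q(s_1)=2K$. We claim that $s_1$ is bad. Otherwise $Q(s_1+\frac12K^{-1/2})\leq4K$. Then (\ref{eq-Qprime}) and (\ref{eq-Theta}) give $Q'\leq C_n\varepsilon_nK^{3/2}$ almost everywhere on $[s,s_1]$, so
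\[
K=Q(s_1)-Q(s)\leq C_n\varepsilon_nK .
\]
This is false for small $\varepsilon_n$, and the claim follows.

Repeating the argument, we obtain bad values $s_i$ with $Q(s_i)=2^iK$ and $0<s_{i+1}-s_i\leq(2^iK)^{-1/2}$. They converge to a finite limit, which is impossible since $Q$ is locally bounded. This proves the first statement. The second follows from (\ref{eq-Qprime}) with $K=Q(s)$.
\end{proof}

\begin{lm}\label{lm-decay}
If $\Rm$ is bounded, then $\limsup_{r\to\infty}|{\Rm}|<1$, and for some constant $A$,
\[
r^2|{\Rm}|\leq A+C_n\int_0^rt\min\{\omega(t),\varsigma(t)^{1/2}\}\,dt .
\]
\end{lm}

\begin{proof}
Suppose that $|{\Rm}|\leq K$ outside a compact set, where $K\geq1$. Parametrize the gradient lines by $\tau=F$. By (\ref{eq-ode}) and $\tau/2\leq|\nabla F|^2\leq\tau$,
\be\label{eq-tau}
\frac{d}{d\tau}\big(\tau|{\Rm}|\big)\leq C_nK\,\Theta(\log\tau,K)
\ee
for almost every large $\tau$. Let $K_\infty=\limsup|{\Rm}|$ and take $K=1+K_\infty$. Under either hypothesis $\limsup_{s\to\infty}\Theta(s,K)\leq\varepsilon_n$. Integrating (\ref{eq-tau}) from a fixed level set gives $K_\infty\leq C_n\varepsilon_n(1+K_\infty)$, and so $K_\infty<1$.

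We may therefore use (\ref{eq-tau}) with $K=1$. For large $\tau$ we have $r\geq\sqrt\tau$ on $\{F\geq\tau/e\}$, so $\Theta(\log\tau,1)\leq\min\{\omega(\sqrt\tau),\varsigma(\sqrt\tau)^{1/2}\}$. Now integrate, substitute $\tau=t^2$, and use $F\leq r^2\leq5F$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Ric}]
For large $s$ we have $\Theta(s,K)\leq2\varepsilon_n<c_n$ for all $K$. By Lemma \ref{lm-double}, $Q'(s)=0$ for almost every large $s$. Thus $\Rm$ is bounded, and (\ref{eq-main1}) follows from Lemma \ref{lm-decay}. If $n=4$, combine (\ref{eq-4d}) with Proposition \ref{prop-local} for $K=1$, and note that $r\geq r(x)/2$ on $\{F\geq F(x)/e\}$ when $r(x)\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scal}]
Properness is Proposition \ref{prop-proper}. The two cases exclude each other because $\varsigma\to0$. If $\Rm$ is bounded, then (I) follows from Lemma \ref{lm-decay}. So suppose that $Q\to\infty$, and let $\delta(s)=\sup_{F\geq e^{s-1}}|\scal|$. This function is non-increasing and tends to zero. By Lemma \ref{lm-double}, $Q(s)\delta(s)\geq c_n^2$ at every large $s$ with $Q'(s)>0$.

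If $Q(s_0)\delta(s_0)<c_n^2/2$ for some large $s_0$, then $Q'=0$ almost everywhere on the interval $\{s\geq s_0:Q(s)\leq2Q(s_0)\}$. Hence $Q$ is constant on $[s_0,\infty)$, a contradiction. Therefore $Q(s)\delta(s)\geq c_n^2/2$ for all large $s$. Take $e^s=t^2/5$. For large $t$ we have $\{F\leq e^s\}\subset B_t$ and $\{F\geq e^{s-1}\}\subset\{r\geq t/2\}$, and (II) follows.

Finally let $n\leq4$. Choose a large $s$ with $Q'(s)>0$, and a point on $\{\log F=s\}$ where $|{\Rm}|=Q(s)$. By Lemma \ref{lm-double} we may apply Proposition \ref{prop-local} with $K=Q(s)$. Then (\ref{eq-4d}) gives $Q(s)\leq C_n\delta(s)^{1/2}Q(s)$, which is impossible. So $\Rm$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cl-Ric}, \ref{cl-scal} and \ref{cl-cone}]
Corollary \ref{cl-Ric} follows by estimating the integral in (\ref{eq-main1}). In Corollary \ref{cl-scal}, case (II) would force $\sup_{B_t}|{\Rm}|\geq ct^2$ for large $t$. So (I) holds, and we insert $\varsigma(t)\leq(\eta+o(1))t^{-2}$.

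For Corollary \ref{cl-cone} we argue as in \cite{CD15,CH25}. By (I), $|{\Ric}|=O(r^{-a'})$ for some $a'>0$. The gradient flow of $\rho=2\sqrt F$ puts the metric in the form $|\nabla\rho|^{-2}d\rho^2+\rho^2g_\rho$, where $g_\rho$ is a metric on $\Sigma=\{\rho=\rho_0\}$. On vectors tangent to the level sets, $\Hess\rho=(g+2\Ric)/\rho$. Hence $|\partial_\rho g_\rho|_{g_\rho}\leq C\rho^{-1}(|{\Ric}|+\rho^{-2})$. This is integrable, so $g_\rho$ converges uniformly to a metric $g_\infty$. Also $|\nabla\rho|\to1$.
\end{proof}

\section{Main Theorems - examples}\label{sec-ex}
The examples depend on a small parameter $\epsilon$. Constants are independent of $\epsilon$ unless stated otherwise. We write $A\asymp B$ if $C^{-1}B\leq A\leq CB$, and $\la x\ra=(1+|x|^2)^{1/2}$.

\subsection{Correcting an approximate soliton}
Let $\M$ be $\R^n$ or $\R^{n-2}\times S^2$, let $x$ be the Euclidean coordinate, and put $X_0=\frac12\sum x_i\partial_i$ and $D_t(x)=x/\sqrt t$. We extend covariant $2$-tensors and functions in time by $h(t)=tD_t^*h$ and $W(t)=W\circ D_t$. At $t=1$,
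\[
\partial_th=h-\Lie_{X_0}h,\qquad \partial_tW=-X_0W.
\]
Let $G$ be a compact group of diffeomorphisms that commute with $D_t$ and preserve $|x|$. Let $g_0$ be a complete $G$-invariant metric. Its error is
\[
\E_0:=-2\Ric(g_0)+\Lie_{X_0}g_0-g_0=-2\Ric(g_0)-\partial_tg_0 .
\]
We write $\mathring R$ for the action of the curvature on symmetric $2$-tensors, with the sign for which $\mathring Rg=\Ric$. Let $\ell:\M\to(0,1]$ be continuous and let $W>0$ be smooth. We make two assumptions, with a fixed $c>0$.
\begin{enumerate}
\item[(H1)] Rescale each cylinder $P_p=B_{g_0}(p,c\ell(p))\times[1-c\ell(p)^2,1]$ parabolically to unit size. Then there are coordinates in which $g_0(t)$ is uniformly comparable to the Euclidean metric and has uniformly bounded space and time derivatives of every order. Moreover $\ell(t)\asymp\ell(p)$ and $W(t)\asymp W(p)$ on $P_p$.
\item[(H2)] There is a function $\Lambda$ with $(\Delta+X_0+\Lambda)W\leq-c\ell^{-2}W$ such that every invariant symmetric $2$-tensor $h$ satisfies, wherever $h\neq0$,
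\[
2\la\mathring Rh,h\ra-|\nabla h|^2+|\nabla|h||^2\leq\Lambda|h|^2 .
\]
\end{enumerate}
For a weight $w$, let $\|h\|_{j,w}$ be the supremum over $p$ of $w(p)^{-1}$ times the rescaled parabolic $C^{j,1/2}$ norm of $h(t)$ on $P_p$. Here $h$ is rescaled like the metric. For the explicit tensors below, $h=O(w)$ includes the same bound for all rescaled derivatives.

\begin{prop}\label{prop-solve}
Assume (H1), (H2) and $\|\E_0\|_{0,W/\ell^2}\leq\delta$. If $\delta\sup W$ is small enough, there is a smooth invariant $h$ with $\|h\|_{2,W}\leq C\delta$ such that
\[
g=g_0+h,\qquad X=X_0+Y,\qquad Y^k=g^{ij}\big(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(g_0)\big)
\]
satisfy $\Lie_Xg=g+2\Ric(g)$.
\end{prop}

\begin{proof}
By the usual Ricci--DeTurck formula \cite{S89}, the equation reads
\[
\E_0+Lh+\mathcal N(h)=0,\qquad Lh=\Delta_Lh+\Lie_{X_0}h-h.
\]
Here $\Delta_L$ is the Lichnerowicz Laplacian of $g_0$, and $\mathcal N(h)=h*\nabla^2h+\nabla h*\nabla h+\Rm*h*h$ with coefficients depending smoothly on $h$. A direct computation gives
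\[
\la Lh,h\ra=|h|(\Delta+X_0)|h|+2\la\mathring Rh,h\ra-|\nabla h|^2+|\nabla|h||^2+\la\E_0\circ h,h\ra ,
\]
and $|\E_0|\leq\frac c2\ell^{-2}$ by hypothesis.

Let $E$ be invariant with $\|E\|_{0,W/\ell^2}\leq1$. Consider $Lh=E$ for invariant $h$ on $\{|x|\leq i\}$, with zero boundary values. Evaluating the last identity at a positive maximum of $|h|/W$ and using (H2), we obtain $|h|\leq\frac2cW$. With $E=0$ the same argument shows that the kernel is trivial, so the problem is solvable by the Fredholm alternative. Letting $i\to\infty$ along a subsequence gives a solution on $\M$ with $|h|\leq\frac2cW$.

Its extension solves $\partial_th=\Delta_Lh-t^{-1}E(t)$ with respect to $g_0(t)$, and this equation has no drift term. By self-similarity, (H1) is available around every point of $P_p$. The interior parabolic Schauder estimates therefore give $\|h\|_{2,W}\leq C$.

For tensors whose norms are at most $C\delta$ we have
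\[
\|\mathcal N(h)-\mathcal N(h')\|_{0,W/\ell^2}\leq C\delta\sup W\,\|h-h'\|_{2,W}.
\]
Put $h_0=0$, and solve $Lh_1=-\E_0$ and $L(h_{i+1}-h_i)=\mathcal N(h_{i-1})-\mathcal N(h_i)$ successively. The sequence converges geometrically to a solution, which is smooth by elliptic regularity.
\end{proof}

\begin{lm}\label{lm-grad}
Let $\Lie_Xg=g+2\Ric$ on $\M$ and put $\Omega=dX^\flat$. Suppose that $|{\Rm}(\Omega,\Omega)|\leq C\epsilon\ell^{-2}|\Omega|^2$. Suppose also that some $V>0$ satisfies $(\Delta+X)V\leq-c\ell^{-2}V$ and $|\Omega|/V\to0$ at infinity. If $\epsilon$ is small, then $X$ is a gradient.
\end{lm}

\begin{proof}
The contracted Bianchi identity gives $\Delta X+\Ric(X)=0$, and the soliton equation gives $\Lie_XX^\flat=X^\flat+2\Ric(X)$. With $\Delta_H=-(dd^*+d^*d)$ it follows that $(\Delta_H+\Lie_X-1)X^\flat=0$. Hence $(\Delta_H+\Lie_X-1)\Omega=0$.

The symmetric part of $\nabla X$ is $\frac12g+\Ric$. In $\Lie_X\Omega$ it cancels the term $-\Omega$ and the Ricci terms of the Weitzenb\"ock formula. The skew part of $\nabla X$ contributes a term orthogonal to $\Omega$. Thus
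\[
|\Omega|(\Delta+X)|\Omega|\geq-C_n|{\Rm}(\Omega,\Omega)|
\]
wherever $\Omega\neq0$. So $|\Omega|/V$ has no positive maximum, and $\Omega=0$. Finally, $\M$ is simply connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ex}(a)}
On $\R^n$ put
\begin{gather*}
\vartheta_1=x_2dx_3-x_3dx_2,\qquad \vartheta_2=x_4(x_2dx_2+x_3dx_3)-(x_2^2+x_3^2)dx_4,\\
S=|x|^{-4}(\vartheta_1\otimes\vartheta_2+\vartheta_2\otimes\vartheta_1),\qquad k_0=|x_1|S .
\end{gather*}
The tensor $S$ is trace-free and annihilates $x$ and $\partial_1$. The components of $k_0$ are homogeneous of degree zero. Let $k=e^{\Delta}k_0$, so that $k(t)=e^{t\Delta}k_0$ and $\tr k=0$. In the sense of distributions,
\[
\nabla^2k_0=2\delta_0(x_1)\,dx_1\otimes dx_1\otimes S+O(|x|^{-2}),\qquad \dv k_0=|x_1|\dv S ,
\]
where $\delta_0$ is the Dirac mass and the remainder is bounded pointwise. Convolving with the heat kernel gives, for $j\geq2$,
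\be\label{eq-k}
\begin{gathered}
|k|\leq\frac{C\la x_1\ra}{\la x\ra},\qquad |\nabla k|\leq\frac C{\la x\ra},\\
|\nabla^jk|\leq\frac{C_j}{\la x_1\ra\la x\ra},\qquad |\nabla^{j-1}\dv k|\leq\frac{C_j}{\la x\ra^2}.
\end{gathered}
\ee
It also gives $\Delta k=\pi^{-1/2}S+O(|x|^{-2})$ on the $x_2$-axis, where $|S|=\sqrt2/|x|$.

Let $g_0=g_{\R^n}+\epsilon k$, let $\ell=1$, and let $G$ be trivial. By (\ref{eq-k}), $-2\Ric(g_0)=\epsilon\Delta k+O(\epsilon\la x\ra^{-2})$. Since $\partial_tg_0=\epsilon\Delta k$, we get $\E_0=O(\epsilon\la x\ra^{-2})$. For $0<m\leq1$ the function $U_m=(|x|^2+2n)^{-m}$ satisfies
\[
(\Delta_{\R^n}+X_0)U_m=\Big(-m+\frac{4m(m+1)|x|^2}{(|x|^2+2n)^2}\Big)U_m\leq-\frac m2U_m .
\]
Thus (H1) and (H2) hold with $W=U_1$ and $\Lambda=C\epsilon$. Proposition \ref{prop-solve} gives a soliton $g=g_0+h$ with $|\nabla^jh|\leq C\epsilon\la x\ra^{-2}$ for $j\leq2$.

From $k_0(x,\cdot)=0$ and $e^\Delta x_i=(x_i+2\partial_i)e^\Delta$ we get $k(x,\cdot)=-2\dv k$. Therefore
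\[
X^\flat=\tfrac14d|x|^2-\epsilon\dv k+\tfrac12h(x,\cdot)+Y^\flat,\qquad |\Omega|\leq C\la x\ra^{-1}.
\]
As $|{\Rm}|\leq C\epsilon$ and $|Y|\leq C\epsilon$, Lemma \ref{lm-grad} applies with $V=U_{1/4}$. So $g$ is an expander.

Finally, $|{\Rm}|\leq C\la x\ra^{-1}$ and $|{\Ric}+\frac\epsilon2\Delta k|\leq C\la x\ra^{-2}$. Hence $\limsup|x||{\Ric}|>0$ along the $x_2$-axis. Since $\tr\Delta k=0$ and $|k||\Delta k|\leq C\la x\ra^{-2}$, we also have $|\scal|\leq C\la x\ra^{-2}$. As $r\asymp|x|$ at infinity, this proves (a).\qed

\subsection{B\"ohm's metric on $\R^9\times S^2$}
By \cite{B99} there is a complete Ricci flat metric
\[
\gamma=d\xi^2+a(\xi)^2g_{S^8}+b(\xi)^2g_{S^2}
\]
on $\R^9\times S^2$ with $a(0)=0$, $a'(0)=1$, $b(0)>0$ and $b'(0)=0$. Put $\alpha=a'/a$, $\beta=b'/b$, $\nu=\alpha-\beta$ and $\kappa=b''/b$. The Ricci flat equations are
\be\label{eq-RF}
\frac{a''}a=-\frac\kappa4,\qquad \frac1{b^2}=\kappa+8\beta\nu+9\beta^2,\qquad \frac7{a^2}=\frac{a''}{a}+7\alpha^2+2\alpha\beta .
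\ee
From now on $G=O(9)\times O(3)$, and $\nabla^\top$ denotes the covariant derivative in the directions tangent to the orbits.

\begin{lm}\label{lm-Bohm}
\begin{enumerate}
\item For $\xi>0$ we have $\beta,\nu>0$ and $0<\kappa<2\beta\nu$. In particular $0\leq b'\leq\frac13$.
\item The coordinate $y\in\R^9$ can be chosen so that $u=|y|$ is a function of $\xi$, with $u-\xi$ constant for large $\xi$, and
\[
\gamma=\gamma_C+u^{-3}\e+O(u^{-11/2})\qquad\text{as }u\to\infty,
\]
where each derivative gains a factor $u^{-1}$. Here, for some $c_0>0$,
\[
\gamma_C=du^2+\tfrac79u^2g_{S^8}+\tfrac19u^2g_{S^2},\qquad \e=c_0u^2\big(\tfrac49g_{S^2}-\tfrac79g_{S^8}\big).
\]
\item Let $\Lambda_\gamma=18\beta^2+20\beta\nu+\frac{25}8\kappa$. For $\xi>0$, every invariant symmetric $2$-tensor $h$ satisfies $2\la\mathring Rh,h\ra-|\nabla^\top h|^2\leq\Lambda_\gamma|h|^2$. Moreover
\[
(\Delta+\Lambda_\gamma)\,b^{-7/2}\leq-\tfrac18b^{-2}\,b^{-7/2}.
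\]
\end{enumerate}
\end{lm}

\begin{proof}
(1) The first two equations in (\ref{eq-RF}) give
\[
\alpha'=-\alpha^2-\tfrac14\kappa,\qquad \beta'=\kappa-\beta^2,\qquad \kappa'=8\alpha\beta\nu-(8\alpha+2\beta)\kappa .
\]
Put $\theta=\beta/\alpha$ and $\mu=\kappa/(\beta\nu)$, and use $\tau=\log a$ as the variable. Then
\[
\dot\theta=\theta(1-\theta)\big(1+\mu+\tfrac14\mu\theta\big),\qquad \dot\mu=8-7\mu+\mu^2\big(\tfrac94\theta-1\big).
\]
As $\xi\to0$ we have $\theta\to0^+$ and $\mu\to1$, because $9\kappa(0)=b(0)^{-2}>0$. The region $\{0<\theta<1,\ 0<\mu<\frac85\}$ is forward invariant, since $\dot\mu=8$ at $\mu=0$ and $\dot\mu=-\frac{144}{25}(1-\theta)$ at $\mu=\frac85$. In this region $(1/\alpha)'=1+\frac14\mu\theta(1-\theta)\in[1,2]$. So $\alpha$ stays positive and $\tau\to\infty$. The bound on $b'$ follows from (\ref{eq-RF}).

(2) The function $\mu_*=\frac85-\mu$ satisfies $\dot\mu_*\leq-3\mu_*+6(1-\theta)$, and $\dot\theta\geq\theta(1-\theta)$. Thus $1-\theta$ and $\mu_*$ are $O(e^{-\tau})$. Since $\frac d{d\tau}\log(1-\theta)=-3+O(\mu_*+1-\theta)$, we get first $1-\theta=O(e^{-3\tau})$, then $\mu_*=O(\tau e^{-3\tau})$, and finally
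\[
1-\theta=c_1a^{-3}+O(a^{-6}\log a),\qquad c_1>0 .
\]
The equation for $1/\alpha$ gives $a\geq c\xi^{1/2}$, then $1/\alpha=\xi+O(1)$, and so $a\asymp\xi$ for large $\xi$.

The function $H=8\alpha+2\beta$ satisfies $(10/H)'=1+16\nu^2/H^2=1+O(\xi^{-6})$. Hence $H=10/u+O(u^{-7})$, where $u=\xi+\xi_0$ for some constant $\xi_0$. Together with $\frac d{d\tau}\log(a/b)=1-\theta$ this gives
\[
\log(a^8b^2)=10\log u+\mathrm{const}+O(u^{-6}),\qquad \log\frac ab=\mathrm{const}-c_2u^{-3}+O(u^{-11/2}),
\]
with $c_2>0$. Differentiating the equations gives the corresponding bounds for all derivatives. By (\ref{eq-RF}), $a^2/u^2\to\frac79$ and $b^2/u^2\to\frac19$. This proves the expansion. We extend $u$ to a diffeomorphism of $[0,\infty)$ that equals $\xi$ near $0$.

(3) Write $h=h_0d\xi^2+h_1a^2g_{S^8}+h_2b^2g_{S^2}$, and put $A=h_0-h_1$ and $D=h_1-h_2$. Then $|h|^2=h_0^2+8h_1^2+2h_2^2\geq\frac85D^2$. Since $\gamma$ is Ricci flat, $\la\mathring Rh,h\ra=-\sum_{i<j}K_{ij}(h_{ii}-h_{jj})^2$ in an adapted orthonormal frame. The sectional curvatures $K_{ij}$ between the three blocks are $\kappa/4$, $-\kappa$ and $-\alpha\beta$. Thus
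\begin{align*}
\la\mathring Rh,h\ra&=-2\kappa A^2+2\kappa(A+D)^2+16\alpha\beta D^2,\\
|\nabla^\top h|^2&=16\alpha^2A^2+4\beta^2(A+D)^2 .
\end{align*}
Therefore
\begin{align*}
2\la\mathring Rh,h\ra-|\nabla^\top h|^2={}&\beta^2(28D^2-8AD-20A^2)+(32\beta\nu+4\kappa)D^2\\
&+\big(8\kappa AD-16(\alpha^2-\beta^2)A^2\big).
\end{align*}
The first bracket is at most $\frac{144}5D^2$. The last is at most $\kappa D^2$, because $\kappa\leq2\beta\nu\leq\alpha^2-\beta^2$. Using $D^2\leq\frac58|h|^2$ we obtain the first inequality. For the second, $\Delta\log b=b^{-2}$ and (\ref{eq-RF}) give
\[
-b^{7/2}(\Delta+\Lambda_\gamma)b^{-7/2}=\tfrac72b^{-2}-\tfrac{49}4\beta^2-\Lambda_\gamma=\tfrac38\kappa+8\beta\nu+\tfrac54\beta^2\geq\tfrac18b^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-ex}(b)}
Let $n\geq12$ and $\M=\R^{n-11}\times\R^9\times S^2$, with $x=(z,y)$ and $u=|y|$. For $\lambda>0$ let $\gamma_\lambda$ be the pull-back of $\lambda^2\gamma$ under $y\mapsto y/\lambda$. Let $b_\lambda\asymp u+\lambda$ be the radius of its $S^2$ factor. By Lemma \ref{lm-Bohm}(2),
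\be\label{eq-glambda}
\gamma_\lambda=\gamma_C+(\lambda/u)^3\e+O\big((\lambda/u)^{11/2}\big)\qquad\text{for }u\geq\lambda,
\ee
and this expansion may be differentiated by $\lambda\partial_\lambda$.
\vskip0.2cm

\textit{Step 1. The approximate soliton.} For a function $w(z,u)$, the tensor $w\e$ is trace-free and divergence-free with respect to $g_C=dz^2+\gamma_C$. The Ricci tensor of a doubly warped product equals $(b^{-2}-\Delta\log b)g$ on $S^2$ and $(7a^{-2}-\Delta\log a)g$ on $S^8$. Linearizing at $g_C$ gives
\be\label{eq-lin}
\begin{aligned}
-2D\Ric_{g_C}(w\e)&=\Big(\Delta_zw+w_{uu}+\frac{10}uw_u+\frac{18}{u^2}w\Big)\e\\
&=u^{-3}\Big(\Delta_z+\partial_u^2+\frac4u\partial_u\Big)(u^3w)\,\e .
\end{aligned}
\ee
The last operator is the Laplacian of $\R^{n-11}\times\R^5$, acting on functions that are radial in the second factor. Let $v(z,u,t)>0$ solve the heat equation on that space with initial value $u^6(|z|^2+u^2)^{-3/2}$. Define
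\[
w=\epsilon^3u^{-3}v,\qquad \lambda(z,t)=\epsilon\,v(z,0,t)^{1/3},\qquad \hat w=w-\lambda^3u^{-3}.
\]
Then $w\e$ solves the linearized Ricci flow at $g_C$.

The initial value of $v$ is homogeneous of degree $3$ and smooth away from the origin. For $|x|\geq1$ its derivatives of order $j$ are bounded by $C\la u\ra^{6-j}|x|^{-3}$, and its $z$-derivatives of order $j$ by $Cu^6|x|^{-3-j}$. We convolve with the heat kernel, and use self-similarity and the evenness of $v$ in $u$. For $t\in[\frac12,1]$ this gives
\be\label{eq-w}
\begin{aligned}
&\lambda\asymp\epsilon\la z\ra^{-1},\qquad |\partial_t^i\partial_z^j\lambda|\leq C\lambda\la z\ra^{-j},\\
&|\partial_t^i\partial_z^j\partial_u^l\hat w|\leq C\lambda^3u^{-1-l}&&\text{for }u\leq2,\\
&|\partial_t^i\partial_z^j\partial_u^lw|\leq C\epsilon^3u^{3-2i-j-l}\la x\ra^{-3}&&\text{for }u\geq1.
\end{aligned}
\ee
Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. At $t=1$ put
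\[
g_0=dz^2+\gamma_{\lambda}+\chi(u/\lambda)\,\hat w\,\e,\qquad \sigma=u+\lambda,\qquad \ell=\min\{\sigma,1\}.
\]
By homogeneity, $g_0(t)$ is given by the same formula with $\lambda$ and $\hat w$ evaluated at time $t$. For a large constant $N$, chosen in Step 3, put
\be\label{eq-W}
W=b_\lambda^{-7/2}(b_\lambda^2+N)^{7/2}(|z|^2+b_\lambda^2+N)^{-11/4}\asymp\sigma^{-7/2}\la u\ra^{7}\la x\ra^{-11/2}.
\ee

Given $p\in\M$, let $\bar g=dz^2+\gamma_{\lambda(p)}$ and $\bar b=b_{\lambda(p)}$, with $\lambda$ frozen. The metric $\bar g$ is Ricci flat and has bounded geometry at scale $\sigma$. On $P_p$ we have $\lambda/\lambda(p)=1+O(\ell)$. Both $\lambda\partial_\lambda\gamma_\lambda$ and $\lambda\partial_\lambda\log b_\lambda$ are $O((\lambda/\sigma)^3)$, and $\ell(\lambda/\sigma)^3\leq\lambda\leq C\epsilon$. Together with (\ref{eq-w}) this shows that
\be\label{eq-frozen}
g_0(t)=\bar g+O(\epsilon),\qquad b_\lambda/\bar b=1+O(\epsilon)\qquad\text{on }P_p .
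\ee
In particular (H1) holds.
\vskip0.2cm

\textit{Step 2. The error.} We claim that
\be\label{eq-err}
\E_0=O(\epsilon^{9/2}W/\ell^2),\qquad \epsilon^{9/2}W\leq C\epsilon .
\ee
For $u\leq2$ we have $\epsilon^{9/2}W/\ell^2\asymp\epsilon^{-1}(\lambda/\sigma)^{11/2}$. This and (\ref{eq-W}) give the second bound.

For the first, let $g_1=dz^2+\gamma_\lambda$, and denote $z$-derivatives of $\gamma_\lambda$ by $\gamma_i$ and $\gamma_{ij}$. Each $\gamma_\lambda$ is Ricci flat. So the fibre, mixed and base components of $-2\Ric(g_1)$ are, respectively,
\be\label{eq-g1}
\sum_i(\gamma_{ii}+\gamma_i*\gamma_i),\qquad d\tr\gamma_i-\dv\gamma_i,\qquad \tr\gamma_{ij}+\gamma_i*\gamma_j ,
\ee
where $d$, $\tr$ and $\dv$ are taken on the fibre. Note that $\sigma^{-1}\la z\ra^{-1}\leq C\epsilon^{-1}$.

On $\{u\leq2\lambda\}$, the terms in (\ref{eq-g1}) are $O(\epsilon^{-1})$, and $\partial_tg_0=O(1)$. The term $\chi\hat w\e=O(\lambda^2)$ changes the Ricci tensor by $O(1)$. So (\ref{eq-err}) holds there.

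On $\{2\lambda\leq u\leq2\}$, insert (\ref{eq-glambda}) into (\ref{eq-g1}). Since $u^{-3}\e$ is trace-free and divergence-free on the cone,
\[
-2\Ric(g_1)-\partial_tg_1=u^{-3}(\Delta_z-\partial_t)(\lambda^3)\,\e+O\big(\epsilon^{-1}(\lambda/u)^{11/2}\big).
\]
Here $g_1-g_C=O((\lambda/u)^3)$ and $u^{-2}\hat w=O((\lambda/u)^3)$. Hence adding $\hat w\e$ to $g_1$ changes the left side by
\[
(-2D\Ric_{g_C}-\partial_t)(\hat w\e)+O\big((\lambda/u)^6\big)=-u^{-3}(\Delta_z-\partial_t)(\lambda^3)\,\e+O\big((\lambda/u)^6\big),
\]
by (\ref{eq-lin}). The leading terms cancel, and (\ref{eq-err}) follows.

On $\{u\geq1\}$ we have $g_0=g_C+w\e+O((\lambda/u)^{11/2})$. Since $w\e$ solves the linearized flow, (\ref{eq-w}) gives
\[
\E_0=O\big(\epsilon^6u^4\la x\ra^{-6}+(\lambda/u)^{11/2}\big)=O(\epsilon^{11/2}W),
\]
where we used $u\leq\la x\ra\leq Cu\la z\ra$. This proves (\ref{eq-err}).
\vskip0.2cm

\textit{Step 3. The barrier.} Let $\bar\Lambda(p)=\lambda^{-2}\Lambda_\gamma(u/\lambda)$ be the function of Lemma \ref{lm-Bohm}(3) for the frozen metric. It is continuous and non-negative. If $h$ is invariant, then $|h|$ is constant on orbits. Kato's inequality in the normal directions therefore gives
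\[
|\nabla h|^2-|\nabla|h||^2\geq|\nabla^\top h|^2 .
\]
For the product metric $\bar g$, the components of $h$ involving $dz$ do not contribute to $\la\mathring Rh,h\ra$, and they can only increase $|\nabla^\top h|^2$. So Lemma \ref{lm-Bohm}(3) remains valid for $\bar g$. By (\ref{eq-frozen}), the curvatures of $g_0$ and $\bar g$ differ by $O(\epsilon\ell^{-2})$, and
\[
|\nabla^\top h|^2_{g_0}\geq(1-C\epsilon)|\bar\nabla^\top h|_{\bar g}^2-C\epsilon\ell^{-2}|h|^2 .
\]
Hence the tensor inequality in (H2) holds with $\Lambda=\bar\Lambda+C\epsilon\ell^{-2}$ where $u>0$, and everywhere by continuity.

On $P_p$ we have $W(t)=(1+O(\epsilon))\bar W$, where
\[
\bar W=t\,\bar b^{-7/2}(\bar b^2+Nt)^{7/2}(|z|^2+\bar b^2+Nt)^{-11/4}.
\]
At $t=1$ we have $\partial_t\bar W\geq\bar W$. Also $|\bar\nabla\bar b|\leq\frac13$ and $\bar\Delta\bar b^2=2+4|\bar\nabla\bar b|^2\leq3$. So the terms of $\bar\Delta\bar W$ in which a derivative falls on one of the last two factors are bounded by $C\bar W/N$, with $C$ independent of $N$. For $N$ large, Lemma \ref{lm-Bohm}(3) gives
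\[
(\bar\Delta-\partial_t+\bar\Lambda)\bar W\leq-\big(\tfrac18\bar b^{-2}+\tfrac12\big)\bar W\leq-c\ell^{-2}\bar W .
\]
Passing to $g_0$, $W$ and $\Lambda$ costs $O(\epsilon\ell^{-2}W)$. Thus (H2) holds for small $\epsilon$.

Proposition \ref{prop-solve} now gives a complete invariant soliton $g=g_0+h$ with
\be\label{eq-h}
|\nabla^jh|\leq C\epsilon^{9/2}W\ell^{-j}\leq C\epsilon\ell^{-j},\qquad j\leq2 .
\ee
\vskip0.1cm

\textit{Step 4. The soliton is gradient.} By $O(3)$-invariance, $g$ is a warped product with fibre $S^2$ of some radius $\bb\asymp\sigma$, and $X$ is tangent to the base. The $S^2$ component of the soliton equation is
\[
(\Delta+X)\log\bb=\tfrac12+\bb^{-2}.
\]
By (\ref{eq-frozen}), (\ref{eq-h}) and $b'\leq\frac13$, we have $|\nabla\log\bb|^2\leq\frac14(1+\bb^{-2})$ for small $\epsilon$. Hence
\be\label{eq-b}
(\Delta+X)\bb^{-m}\leq-\tfrac m4(1+\bb^{-2})\bb^{-m}\qquad\text{for }0<m\leq1 .
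\ee
The invariant $2$-form $\Omega$ is a combination of the forms $dz_i\wedge dz_j$ and $dz_i\wedge du$. The curvature operator of $\bar g$ annihilates these forms, so $|{\Rm}(\Omega,\Omega)|\leq C\epsilon\ell^{-2}|\Omega|^2$.

We now fix $\epsilon$ small enough for Lemma \ref{lm-grad} with $V=\bb^{-1/2}$, and let constants depend on $\epsilon$. Then $\lambda\asymp\la z\ra^{-1}$ and $\ell^{-1}\leq C\la x\ra$. Write
\[
X^\flat=g_0(X_0,\cdot)+h(X_0,\cdot)+Y^\flat .
\]
The first term is $\frac14d|z|^2+\frac12\psi(u/\lambda)\,u\,du$, where $\psi=\gamma(\partial_u,\partial_u)$ equals $1$ near $0$ and near $\infty$. Its exterior derivative is bounded and supported in $\{u\leq C\lambda\}$, where $\la x\ra W/\ell\asymp1$. Since $\partial_tg_0$ is also bounded, $|\nabla X_0|\leq C$. By (\ref{eq-h}) we conclude that $|\Omega|\leq C\la x\ra W/\ell$. Then (\ref{eq-W}) gives
\[
|\Omega|\,\bb^{1/2}\leq C\la x\ra^{-1/2},
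\]
both for $u\leq1$ and for $u\geq1$. By Lemma \ref{lm-grad}, $X=\nabla F$ for some $F$, which we normalize as in (\ref{eq-F}).
\vskip0.2cm

\textit{Step 5. The curvature.} We have $r\asymp|x|$ at infinity, and $|{\Rm}|\leq C\ell^{-2}\leq C\la x\ra^2$. Since $\kappa(0)>0$, (\ref{eq-frozen}) and (\ref{eq-h}) give $|{\Rm}|\asymp\lambda^{-2}\asymp\la z\ra^2$ on $\{u=0\}$. This proves the bounds on $\sup_{B_t}|{\Rm}|$.

Next, $-2\Ric(g_0)=\partial_tg_0+\E_0$. By (\ref{eq-w}), (\ref{eq-err}) and (\ref{eq-h}),
\be\label{eq-Ricex}
|{\Ric}|\leq C(\lambda/\sigma)^3\quad\text{for }u\leq1,\qquad |{\Ric}|\leq C\la x\ra^{-2}\quad\text{for }u\geq1 .
\ee
So $\Ric$ is bounded. As $Y$ is bounded, $F=|X|^2+\scal+\frac n2\asymp|x|^2$ at infinity.

It remains to bound $\scal$ on $\mathcal D=\{\bb\leq b_0,\ |x|\geq R_1\}$, where $b_0$ is small and $R_1$ is large. Outside $\mathcal D$, (\ref{eq-Ricex}) already gives $|\scal|\leq C\la x\ra^{-2}$. Let $\Psi=F^{-3/2}\bb^{-1}$. By (\ref{eq-F}) and (\ref{eq-b}),
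\[
(\Delta_f+1)\Psi\leq\big(-\tfrac14\bb^{-2}+C+C\bb^{-1}\big)\Psi\leq-\tfrac18\bb^{-2}\Psi,\qquad (\Delta_f+1)\bb^{-1}<0
\]
on $\mathcal D$, if $b_0$ is small. By (\ref{eq-R}) and (\ref{eq-Ricex}),
\[
|(\Delta_f+1)\scal|=2|{\Ric}|^2\leq C(\lambda/\sigma)^3\leq C\bb^{-2}\Psi\quad\text{on }\mathcal D,
\]
and $|\scal|\leq C\Psi$ on $\partial\mathcal D$. For large $A$, the functions $\varphi=\pm\scal-A\Psi$ therefore satisfy $(\Delta_f+1)\varphi\geq0$ in $\mathcal D$ and $\varphi\leq0$ on $\partial\mathcal D$. By (\ref{eq-Ricex}), $\bb\varphi\to0$ at infinity in $\mathcal D$.

If $\bb\varphi$ had a positive maximum $m$, then at that point
\[
0\leq(\Delta_f+1)\varphi\leq m(\Delta_f+1)\bb^{-1}<0,
\]
which is absurd. Hence $|\scal|\leq AF^{-3/2}\bb^{-1}$ on $\mathcal D$. Since $\bb\geq c\la x\ra^{-1}$, this gives $|\scal|\leq C\la x\ra^{-2}$ and completes the proof.\qed

\end{document}
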